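\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\rec}{\mathcal{R}}
\newcommand{\ev}[1]{\left\langle #1\right\rangle}

\title{Does causality alone make the infrared secular growth classical?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Correlation functions of light fields grow secularly during inflation, and the stochastic formalism reads this growth as a classical variance. Tokuda and Tanaka supported this reading for a weakly coupled scalar field, assuming that the influence functional is approximately local. We prove it without that assumption and without perturbation theory. Consider any quantum field theory on de Sitter background that obeys microcausality, in any state in which Hubble-smeared operators have bounded correlation functions over finite times. Firstly, we construct a classical stochastic process with exactly non-negative probability that reproduces the multi-time correlation functions of the fields coarse-grained over a length $(\epsilon H)^{-1}$, including conjugate momenta and in any operator ordering. Along any finite set of comoving worldlines the error, in units of the local correlation functions, is $O(\epsilon^3\ln(1/\epsilon))$ for any number of e-folds. This rate is optimal up to the logarithm. Over the whole of space and $T$ e-folds the error is $O(\sqrt{\epsilon^3T})$. Next, we show that the state seen by a local observer is an exact statistical mixture over the histories of this process. The mixture accounts for all of the variance of the field, apart from its short-wavelength part and the above error.
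\end{abstract}

\section{Introduction}

Inflation explains the primordial perturbations as quantum fluctuations stretched far beyond the Hubble scale. We call such long-wavelength modes infrared (IR) modes. If a light scalar field is present, its IR modes accumulate, and loop corrections grow with powers of the number of e-folds until perturbation theory fails. Predictions are nevertheless usually made as if the modes longer than the observable region were a classical background. This practice is justified if the secular growth only measures the spread of a classical ensemble, of which we observe one member. In a quantum theory, that needs a proof.

The stochastic formalism \cite{Star,SY} describes the modes with $k\le\epsilon aH$, $\epsilon\ll1$, by a Langevin equation. It reproduces the leading secular terms \cite{TW} and underlies the stochastic-$\delta N$ approach \cite{Fujita,VS}. Tokuda and Tanaka derived Langevin equations that also capture the subleading terms \cite{TT1}, and asked in \cite{TT2} whether the weight function of the noises is non-negative. They studied a canonical scalar field with a flat potential, treated the short-wavelength (UV) modes perturbatively, and assumed that the influence functional has no correlations beyond the coarse-graining scale. For the two noises of the field and its momentum they could not establish non-negativity. After merging the two noises they found a nearly Gaussian weight, from which they inferred it. The resulting process gives the correlation functions of the field, and recovers those involving the momentum at late times. They left open whether the modes beyond the observable region can be treated as a classical background.

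Corrections to the stochastic formalism have since been organized systematically \cite{GS,BS,Mir,CG,CGPR,BHS,CC,Li}, and these developments make the question of positivity more pressing. A third-derivative term appears in the Fokker--Planck equation \cite{CGPR}, while a Kramers--Moyal equation truncated at a finite order above two does not preserve positivity \cite{Pawula} (see \cite{AB} for related constraints on noise vertices). The non-Gaussian noise turns out to be non-local and non-Markovian \cite{Li,CK}. The Wigner function of interacting perturbations can develop negativity that grows outside the horizon \cite{IV}. The distribution of the field at a single time is of course non-negative. As far as we know, however, it has not been shown that one non-negative measure describes an interacting field and its momentum at many times with a controlled error.

Can such a measure be found without solving the dynamics? We show that it can. A coarse-graining volume contains $\epsilon^{-3}$ Hubble volumes, so an average over it can be estimated from a sample of local operators. Because of the horizon, the samples for all times can be chosen to be mutually spacelike. They then commute and have a joint probability distribution. This associates a classical random variable $\Phi_\cl[f]$ with each coarse-grained operator $\Phi[f]$, and we prove
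\begin{equation}
\Bigl|\E\bigl[\Phi_\cl[f_1]\cdots\Phi_\cl[f_n]\bigr]-\ev{\Phi[f_1]\cdots\Phi[f_n]}\Bigr|\le C\,\delta\,M\,.
\label{intro}
\end{equation}
Here $M$ is the size of the local $n$-point function, and $\delta=L\epsilon^3\ln(1/\epsilon)$ for fields observed along $L$ comoving worldlines. Neither $C$ nor $\delta$ depends on the interactions, the state or the elapsed time.

The idea of making macroscopic averages classical by measuring different observables on different constituents comes from quantum information theory \cite{TDS,Ram,KK}. Related results are Ogata's approximation of macroscopic observables by commuting ones \cite{Ogata} and generic quantum Darwinism \cite{BPH}. The branching causal structure of de Sitter space has been used in classical models of eternal inflation \cite{HSSS}, quantum Darwinism has been studied on expanding trees \cite{FC}, and monogamy of entanglement has been applied to free fields in de Sitter space \cite{NY}. Our sampling uses the thinning of Mat\'ern \cite{Matern} and the reweighting of Horvitz and Thompson \cite{HT}. What we add is a sampling of \emph{spacetime} that serves an interacting field at all times at once, with an error that does not accumulate.

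In sec.~\ref{sec2} we state our assumptions and derive a general error formula for the sampling. In sec.~\ref{sec3} we construct the classical process, prove eq.~\eqref{intro}, and apply it to a local observer. Sec.~\ref{sec4} contains the conclusion. The sharp momentum cutoff and the optimality of the error are treated in the appendices. Throughout, $\hbar=c=1$.

\section{IR observables and spacelike sampling}\label{sec2}

In this section we reduce the problem to four geometrical integrals. Sec.~\ref{setup} specifies the theories and observables. Sec.~\ref{sampling} concerns random points only and makes no use of quantum theory.

\subsection{Setup}\label{setup}

We take the metric $a^2(\eta)(-\dd\eta^2+\dd\vec x^2)$ with $\eta<0$, and use the time $s=-\ln(-\eta)\ge0$. On de Sitter background, in units with $H=1$, we have $s=t$ and $a=e^s$. Only the causal structure will be used, so $a(\eta)$ may be arbitrary.

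Choose $N$ Hermitian local bosonic fields, labelled by $A=1,\dots,N$. They may include a scalar field $\phi$, its momentum $v$ (the canonical momentum divided by $a^3$), and composite operators. We smear each of them with a smooth function supported in $|\eta'-\eta|+|\vec x'-\vec x|\le|\eta|/2$, whose profile is fixed in units of $|\eta|$. The result is denoted by $O(z)$, with $z=(s,\vec x,A)$.

Two such supports are spacelike separated if $|\vec x-\vec x'|>\kappa e^{-\min(s,s')}$ with $\kappa=3/2$. A bounded propagation speed larger than one only changes $\kappa$. We set $\kappa=1$ by a constant rescaling of $\vec x$, which rescales $\epsilon$ by a constant. We then call $z$ and $z'$ \emph{linked}, and write $z\sim z'$, if
\begin{equation}
|\vec x-\vec x'|\le e^{-\min(s,s')}\,.
\label{link}
\end{equation}
Otherwise we call them \emph{separated}. The right-hand side depends only on the earlier time, which expresses the existence of the horizon.

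We make two assumptions.
\begin{itemize}
\item[(A1)] \emph{Causality.} Each $O(z)$ is self-adjoint, and $e^{i\theta O(z)}$ is strongly continuous in $(\theta,z)$. The spectral projections of $O(z)$ and $O(z')$ commute if $z$ and $z'$ are separated.
\item[(A2)] \emph{Finite correlation functions.} The state $\Omega$ belongs to a domain invariant under all $O(z)$. The functions $w_n(z_1,\dots,z_n)=\ev{O(z_1)\cdots O(z_n)}$ are continuous, and are bounded when the times range over a bounded interval.
\end{itemize}
Mixed states are included by purification. Assumption (A2) allows arbitrary secular growth. For a massless field we regulate the IR divergence by the choice of initial state. We do not delete modes as in \cite{TT2}, because that would violate (A1).

Let $\dd\nu=e^{3s}\dd s\,\dd^3x$, including a sum over $A$, and let $b=4\pi N/3$. Fix $0<\epsilon\le1/2$. We call a real measurable function $f$ an \emph{IR test function centred at} $(\sigma,\vec y)$ if
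\begin{equation}
|f(z)|\le\frac{\epsilon^3\,\one[\,|s-\sigma|\le1\,]}{\bigl(1+\epsilon e^{s}|\vec x-\vec y|\bigr)^4}\,,
\label{envelope}
\end{equation}
where $\one[\cdots]$ is the indicator function. Since $\int_0^\infty u^2(1+u)^{-4}\dd u=1/3$,
\begin{equation}
\int|f|\,\dd\nu\le2b\,.
\label{L1}
\end{equation}
The IR observables are $\Phi[f]=\int f(z)O(z)\,\dd\nu$. Their correlation functions are the absolutely convergent integrals $\int f_1\cdots f_n\,w_n\,\dd\nu^n$.

This class contains the usual IR fields, averaged over about one e-fold:
\begin{equation}
O_A^<(\sigma,\vec y)=\int\dd s\,g(s-\sigma)\int\frac{\dd^3k}{(2\pi)^3}\,W\!\left(\frac{k}{\epsilon e^s}\right)O_A(s,\vec k)\,e^{i\vec k\cdot\vec y}\,.
\label{IRfield}
\end{equation}
Here $g$ is smooth and supported in $[-1,1]$. If the window $W$ is a smooth function of $\vec k$ with compact support, its Fourier transform decays faster than any power. Hence $O_A^<$ and each of its $\sigma$-derivatives is an $\epsilon$-independent multiple of some $\Phi[f]$. Appendix~\ref{sharp} shows the same for the step function used in \cite{TT2}.

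Below, $X\lesssim Y$ means $X\le CY$, where $C$ depends only on $N$ and on the order $n$ of the correlation function.

\subsection{Spacelike sampling: a general error formula}\label{sampling}

Let $\rho(z)\ge0$ be a bounded measurable function, which we call the sampling density, and put $\dd\Lambda=\rho\,\dd\nu$. Define
\begin{equation}
J(z)=\{z':\ s'<s,\ z'\sim z\}\,,\qquad m(z)=\Lambda\bigl(J(z)\bigr)\,.
\end{equation}
By eq.~\eqref{link}, each unit of time contributes $b$ to the $\nu$-volume of $J(z)$. We only use densities for which $m(z)\le1$ for all $z$.

Draw a Poisson point set $\Pi$ with intensity $\Lambda$. Keep a point $z\in\Pi$ if $J(z)$ contains no point of $\Pi$, and call the set of kept points $\Pi_*$. Almost surely all points of $\Pi$ have different times, so \emph{the points of $\Pi_*$ are pairwise separated}. A point survives with probability $e^{-m(z)}$, and we compensate for this with the weight
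\begin{equation}
c_f(z)=\frac{f(z)\,e^{m(z)}}{\rho(z)}\,.
\end{equation}

The accuracy of the sampling is controlled by
\begin{subequations}\label{D}
\begin{align}
D_0&=\int_{\rho=0}|f|\,\dd\nu\,,\\
D_1&=\iint|f(z)f'(z')|\,\one[z\sim z']\,\dd\nu\,\dd\nu'\,,\\
D_2&=\iint|f(z)f'(z')|\,\Lambda\bigl(J(z)\cap J(z')\bigr)\,\dd\nu\,\dd\nu'\,,\\
D_3&=\max_{2\le k\le n}\int_{\rho>0}|f|^k\rho^{1-k}\,\dd\nu\,.
\end{align}
\end{subequations}
They measure, respectively, the unsampled region, causal contact, correlations produced by the thinning, and shot noise.

\emph{Let $f_1,\dots,f_n$ be IR test functions and let $\delta\le1$. Suppose that $D_0,\dots,D_3\lesssim\delta$ for all choices of $f,f'$ among the $f_i$. Then every bounded measurable function $w$ satisfies}
\begin{equation}
\left|\,\E\!\!\sum_{z_1,\dots,z_n\in\Pi_*}\ \prod_{i=1}^nc_{f_i}(z_i)\,w(z_1,\dots,z_n)-\int\prod_{i=1}^nf_i(z_i)\,w\,\dd\nu^n\right|\lesssim\delta\,\sup|w|\,,
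\label{formula}
\end{equation}
\emph{where the supremum is taken over $z_i\in\operatorname{supp}f_i$.}

To prove this we use the multivariate Mecke equation (Theorem 4.4 of \cite{LP}). For a non-negative or absolutely integrable function $h$, it states that
\begin{equation}
\E\sum^{\neq}_{z_1,\dots,z_k\in\Pi}h(z_1,\dots,z_k;\Pi)=\int\E\,h\bigl(z_1,\dots,z_k;\Pi\cup\{z_1,\dots,z_k\}\bigr)\,\dd\Lambda^k\,,
\end{equation}
where the sum runs over distinct points. Up to a null set, the added points $z_1,\dots,z_k$ are all kept if and only if they are pairwise separated and $\Pi$ avoids $\bigcup_jJ(z_j)$. The latter event has probability $\exp[-\Lambda(\bigcup_jJ(z_j))]$. Therefore
\begin{equation}
\E\sum^{\neq}_{z_1,\dots,z_k\in\Pi_*}h(z_1,\dots,z_k)\prod_{j=1}^k\frac{e^{m(z_j)}}{\rho(z_j)}=\int_{\rho>0}h\,K_k\,\dd\nu^k\,,
\label{mecke}
\end{equation}
with
\begin{equation}
K_k=\one[\text{pairwise separated}]\;e^{X}\,,\qquad X=\sum_jm(z_j)-\Lambda\Bigl(\bigcup_jJ(z_j)\Bigr)\,.
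\end{equation}
We have $0\le X\le k$, and the inclusion--exclusion inequality gives $X\le\sum_{i<j}\Lambda(J(z_i)\cap J(z_j))$. Using $e^X-1\le Xe^X$, we obtain
\begin{equation}
0\le K_k\le e^k\,,\qquad|K_k-1|\le\sum_{i<j}\Bigl\{\one[z_i\sim z_j]+e^k\Lambda\bigl(J(z_i)\cap J(z_j)\bigr)\Bigr\}\,.
\label{Kbound}
\end{equation}

Now split the sum in eq.~\eqref{formula} according to the partition of $\{1,\dots,n\}$ into blocks of coinciding points.

If all points are distinct, eq.~\eqref{mecke} gives $\int_{\rho>0}\prod_if_i\,K_n\,w\,\dd\nu^n$. By eqs.~\eqref{L1} and \eqref{Kbound}, this differs from the integral in eq.~\eqref{formula} by at most
\begin{equation}
\Bigl[n(2b)^{n-1}D_0+\tbinom n2(2b)^{n-2}\bigl(D_1+e^nD_2\bigr)\Bigr]\sup|w|\,,
\end{equation}
where each $D_j$ is maximized over the choice of test functions.

For any other partition, with blocks $B_1,\dots,B_k$, we use eq.~\eqref{mecke} together with $K_k\le e^k$ and $e^{m}\le e$. The contribution is at most
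\begin{equation}
e^n\sup|w|\ \prod_{j=1}^k\int_{\rho>0}\rho^{1-|B_j|}\prod_{i\in B_j}|f_i|\,\dd\nu\,.
\end{equation}
A block of size one gives a factor at most $2b$. A larger block gives a factor at most $D_3$, by H\"older's inequality. At least one block is larger and $\delta\le1$, so the contribution is $\lesssim\delta\sup|w|$. The number of partitions depends only on $n$. This proves eq.~\eqref{formula}. The same estimates with $|f_i|$ and $w=1$ show that all the sums converge absolutely in expectation.

One of the four integrals does not depend on $\rho$. In $D_1$, consider the region $s\le s'$ and fix $z'$. The points $z\in\operatorname{supp}f$ linked to $z'$ have $\nu$-volume at most $2b$, and $|f|\le\epsilon^3$. Adding the region $s'<s$, we find
\begin{equation}
D_1\le8b^2\epsilon^3\,,
\label{D1}
\end{equation}
wherever the two test functions are centred.

\section{Classical aspects of IR dynamics}\label{sec3}

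It remains to find a density for which $D_0$, $D_2$ and $D_3$ are small. In sec.~\ref{density} we see that a constant density works only for a limited time, and we give a density that works for all times. In sec.~\ref{process} we construct the classical process. In sec.~\ref{observer} we turn to the measurements of a local observer.

\subsection{Difficulty of keeping the error bounded in time}\label{density}

Consider first the whole of space during an interval $T_0\le s\le T_0+T$, with $1\le T\le\epsilon^{-3}$. We take
\begin{equation}
\rho=\frac{\delta}{bT}\,\one[T_0\le s\le T_0+T]\,,\qquad\delta=\sqrt{\epsilon^3T}\,.
\label{rhoall}
\end{equation}
Then $m\le\delta\le1$. For test functions supported in this interval, $D_0=0$ and $D_2\le4b^2\delta$. Since $|f|/\rho\le b\delta$, we also have $D_3\lesssim\delta$. Finally $D_1\lesssim\epsilon^3\le\delta$. Thus eq.~\eqref{formula} holds with $\delta=\sqrt{\epsilon^3T}$.

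The dependence on $T$ has a simple origin. A sampled point removes all later samples from its future, and that future eventually contains whole coarse-graining volumes. Lowering the density makes this rarer but increases the shot noise.

For a given worldline, however, the harmful points are only those close to it, and such points carry little weight in the coarse-grained field. We therefore let the density vanish near the worldline. Let $S$ be a set of $L$ comoving positions, and let $d(\vec x)$ be the distance from $\vec x$ to $S$. We take
\begin{equation}
\rho(z)=\frac{\one[r(z)>2]}{12N}\,F\bigl(\epsilon r(z)\bigr)\,,\qquad r(z)=e^sd(\vec x)\,,\qquad F(u)=\frac{u^3}{(1+u)^4}\,.
\label{rhoobs}
\end{equation}
Thus $r$ is the distance to the nearest worldline in units of the horizon. We now check the conditions of sec.~\ref{sampling} for test functions centred at $(\sigma,\vec y)$, with $\vec y\in S$ and arbitrary $\sigma$.

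\paragraph{The bound $m\le1$.} Let $z'\in J(z)$ with $r(z')>2$, and put $\bar r=e^{s'}d(\vec x)$. Eq.~\eqref{link} gives $|r(z')-\bar r|\le1$, so $2/3\le r(z')/\bar r\le2$. Since $F(cu)\le\max(c^3,c^{-1})F(u)$, we have $F(\epsilon r(z'))\le8F(\epsilon\bar r)$. Hence
\begin{equation}
m(z)\le\frac{8b}{12N}\int_{-\infty}^{\infty}F\bigl(\epsilon e^{s'}d(\vec x)\bigr)\,\dd s'\le\frac{8b}{12N}\int_0^\infty F(u)\frac{\dd u}{u}=\frac{8\pi}{27}<1\,.
\end{equation}

\paragraph{Estimate of $D_0$.} At each time the region $r\le2$ is a union of $L$ balls with a radius of two horizons. Therefore $D_0\le16bL\epsilon^3$.

\paragraph{Estimate of $D_3$.} We have $1/F(u)\le16u^{-3}$ for $u\le1$, and $1/F(u)\le16u$ for $u\ge1$. In the region $\epsilon r\ge1$ we use $\epsilon r\le u:=\epsilon e^s|\vec x-\vec y|$. For $k\ge2$ this region contributes
\begin{equation}
\lesssim\epsilon^{3k-3}\int_0^\infty\frac{u^{k-1}}{(1+u)^{4k}}\,u^2\,\dd u\lesssim\epsilon^3\,.
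\end{equation}
In the region $2<r<1/\epsilon$ the integrand is $\lesssim\epsilon^{3k}(\epsilon r)^{-3(k-1)}\le\epsilon^3r^{-3}$. We divide this region according to the nearest point of $S$, and obtain
\begin{equation}
D_3\lesssim\epsilon^3+L\epsilon^3\int_2^{1/\epsilon}\frac{\dd r}{r}\lesssim L\epsilon^3\ln(1/\epsilon)\,.
\end{equation}

\paragraph{Estimate of $D_2$.} Exchanging the order of integration gives
\begin{equation}
D_2=\int G_fG_{f'}\,\dd\Lambda\,,\qquad G_f(z')=\int|f(z)|\,\one[z'\in J(z)]\,\dd\nu(z)\,.
\end{equation}
By the Cauchy--Schwarz inequality it suffices to bound $\int G_f^2\,\dd\Lambda$. For a point $z'$ with $\rho(z')>0$, define
\begin{equation}
q=e^{s'}|\vec x'-\vec y|\,,\qquad p=\epsilon e^{\sigma}|\vec x'-\vec y|=\epsilon q\,e^{\sigma-s'}\,.
\end{equation}
Then $q\ge r(z')>2$ and $\rho(z')\le(\epsilon q)^3$. The function $G_f(z')$ vanishes unless $s'<\sigma+1$, that is, unless $p>\epsilon q/e$.

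The points $z$ that contribute to $G_f(z')$ satisfy $|\vec x-\vec x'|\le e^{-s'}$ and $|s-\sigma|\le1$. They fill a $\nu$-volume $\lesssim e^{3(\sigma-s')}$. Because $q>2$, they also satisfy $|\vec x-\vec y|\ge|\vec x'-\vec y|/2$. Eq.~\eqref{envelope} then gives
\begin{equation}
G_f(z')\lesssim\frac{\epsilon^3e^{3(\sigma-s')}}{(1+p)^4}=\frac{p^3}{q^3(1+p)^4}\,.
\end{equation}
After the angular integration and the sum over labels, $\dd\nu(z')=4\pi Nq^2\,\dd q\,\dd p/p$. Hence
\begin{equation}
\int G_f^2\,\dd\Lambda\lesssim\epsilon^3\int_2^\infty\frac{\dd q}{q}\int_{\epsilon q/e}^\infty\frac{p^5\,\dd p}{(1+p)^8}\lesssim\epsilon^3\int_2^\infty\frac{\dd q}{q\,(1+\epsilon q)^2}\lesssim\epsilon^3\ln(1/\epsilon)\,.
\end{equation}

None of these bounds involves $\sigma$ or the distances between the worldlines. Together with eq.~\eqref{D1}, they show that eq.~\eqref{formula} holds with $\delta=L\epsilon^3\ln(1/\epsilon)$, provided that this number is at most one.

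\subsection{Classical stochastic dynamics of $\phi^<$ and $v^<$}\label{process}

For a given $\Pi$, the operators $O(z)$ with $z\in\Pi_*$ form a countable family, and they commute by (A1). Every finite subfamily has a joint spectral measure, whose expectation value in $\Omega$ is a probability distribution. These distributions are consistent. By Kolmogorov's extension theorem they define a probability law for real variables $(o_z)_{z\in\Pi_*}$. The law depends measurably on $\Pi$, because the characteristic functions $\langle\prod_je^{i\theta_jO(z_j)}\rangle$ are continuous in the points.

We first draw $\Pi$ and then draw $(o_z)$ from this law. From now on $\E$ denotes the average over both. The classical variables are
\begin{equation}
\Phi_\cl[f]=\sum_{z\in\Pi_*}c_f(z)\,o_z\,.
\label{classical}
\end{equation}
They are linear in $f$. They are also causal: if $f$ is supported in $s\le\sigma$, then $\Phi_\cl[f]$ depends only on the points and values with $s\le\sigma$.

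For $z_1,\dots,z_n\in\Pi_*$, not necessarily distinct, the spectral theorem gives
\begin{equation}
\E\bigl[o_{z_1}\cdots o_{z_n}\,\big|\,\Pi\bigr]=w_n(z_1,\dots,z_n)\,.
\end{equation}
The corresponding absolute moment is at most $w_{2n}(z_n,\dots,z_1,z_1,\dots,z_n)^{1/2}$, which is bounded on the supports by (A2). Thus the sum \eqref{classical} converges absolutely almost surely and has moments of all orders, and Fubini's theorem gives
\begin{equation}
\E\bigl[\Phi_\cl[f_1]\cdots\Phi_\cl[f_n]\bigr]=\E\sum_{z_1,\dots,z_n\in\Pi_*}\prod_{i=1}^nc_{f_i}(z_i)\,w_n(z_1,\dots,z_n)\,.
\end{equation}
The right-hand side is the quantity estimated in eq.~\eqref{formula}.

In summary, we have proved the following. \emph{Assume} (A1) \emph{and} (A2). \emph{In each of the two cases below there is a probability measure, independent of $n$ and of the test functions, such that}
\begin{equation}
\boxed{\ \Bigl|\E\bigl[\Phi_\cl[f_1]\cdots\Phi_\cl[f_n]\bigr]-\ev{\Phi[f_1]\cdots\Phi[f_n]}\Bigr|\le C\,\delta\,M\,,\qquad M=\sup_{z_i\in\operatorname{supp}f_i}|w_n|\,,\ }
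\label{main}
\end{equation}
\emph{where $C$ depends only on $n$ and $N$.}
\begin{itemize}
\item[(i)] \emph{The $f_i$ are IR test functions centred on any of $L$ given comoving worldlines, at arbitrary times, and $\delta=L\epsilon^3\ln(1/\epsilon)\le1$.}
\item[(ii)] \emph{The $f_i$ are IR test functions centred anywhere in space and supported in a given interval of $T\ge1$ e-folds, and $\delta=\sqrt{\epsilon^3T}\le1$.}
\end{itemize}

The secular growth enters the bound only through $M$, the size of the correlation functions themselves. Appendix~\ref{check} shows that the power $\epsilon^3$ in case (i) cannot be improved. We now relate eq.~\eqref{main} to the formulation of \cite{TT2}.

\paragraph{Operator ordering.} No ordering of the $f_i$ was assumed, so one classical process reproduces all orderings. It also reproduces the correlation functions of the average fields in the Schwinger--Keldysh formalism, whenever these are bounded after smearing. Indeed, they coincide with $w_n$ on pairwise separated points, so by eq.~\eqref{D1} replacing one by the other costs only $O(\epsilon^3)$. In this case $M$ is enlarged to bound both.

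\paragraph{Langevin equations.} Let $\phi_\cl(\sigma,\vec y)$ and $v_\cl(\sigma,\vec y)$ be the classical variables associated with $\phi^<$ and $v^<$ of eq.~\eqref{IRfield}. On a compact range of $\sigma$, each $\sigma$-derivative of the test function is dominated by a multiple of a finite sum of envelopes \eqref{envelope}. The sum \eqref{classical} can therefore be differentiated term by term, and the paths are almost surely smooth.

Take any drifts $\mu_1$ and $\mu_2$ that are polynomials in the IR variables. The equations of \cite{TT2},
\begin{equation}
\dot\phi_\cl=v_\cl+\mu_1+\xi_\phi\,,\qquad\dot v_\cl=-3Hv_\cl-\mu_2+\xi_v\,,
\label{langevin}
\end{equation}
then define two classical noises. The same equations written for $\phi^<$ and $v^<$ define two operator noises. Both pairs are polynomials in the quantities covered by eq.~\eqref{main}, so all their joint correlation functions with the fields agree up to $O(\delta)$ times local correlation functions.

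The division into drift and noise is a convention. The content of the statement is that \emph{the two time-averaged noises $\xi_\phi$ and $\xi_v$ have a non-negative joint weight with the correct moments}. There is no need to merge them or to wait until a late time.

A weight computed from the influence functional may still be negative somewhere. Eq.~\eqref{main} limits the effect of this negativity. If $P$ is a polynomial that is non-negative on real arguments, then, in any ordering,
\begin{equation}
\operatorname{Re}\ev{P\bigl(\Phi[f_1],\dots,\Phi[f_l]\bigr)}\ge-C\delta\sum_\alpha|P_\alpha|M_\alpha\,.
\end{equation}
Here $P_\alpha$ are the coefficients of the non-constant monomials, $M_\alpha$ are the corresponding values of $M$, and $C$ depends on $N$ and the degree of $P$.

\paragraph{Perturbation theory.} Eq.~\eqref{formula} holds for every bounded $w$. It therefore applies separately to the coefficient of each power of a coupling $\lambda$ in $w_n$, whenever that coefficient is bounded. No secular term, leading or subleading, is missed at order $\epsilon^0$.

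The analysis of \cite{TT2} requires $\exp(-\lambda^{-2/j})\ll\epsilon\ll\lambda^{1/2}$, where $j$ is the largest number of legs of a vertex. The choice $\epsilon=\exp(-\lambda^{-1/j})$ lies in this range. It makes $\delta$ smaller than every power of $\lambda$ in case (i), and also in case (ii) if $T$ is at most a power of $1/\lambda$.

\subsection{Classical variance seen by a local observer}\label{observer}

Next we ask whether the IR history acts as a classical background for measurements that are not coarse-grained. We work in case (i). Fix $\vec y\in S$ and a time $\sigma_*$, and define the observer's region by
\begin{equation}
\mathcal D=\{z:\ s\ge\sigma_*,\ |\vec x-\vec y|\le e^{-\sigma_*}\}\,.
\end{equation}
It contains the whole causal future of $(\sigma_*,\vec y)$. Let $B$ be any polynomial in the $O(z)$ with $z\in\mathcal D$. Let $\rec$ denote the history up to $\sigma_*$, namely the points of $\Pi$ with $s\le\sigma_*$ and the values $o_z$ at those that are kept.

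A point $z'$ of this history has $r(z')>2$. For every $z\in\mathcal D$ we thus have
\begin{equation}
|\vec x'-\vec x|>2e^{-s'}-e^{-\sigma_*}\ge e^{-s'}\,,
\end{equation}
so $z'$ and $z$ are separated. The joint spectral measure $E_\Pi$ of the operators sampled up to $\sigma_*$ therefore commutes with $B$.

Define a complex measure on histories by
\begin{equation}
Q_B(\dd\rec)=\mathrm{Prob}(\dd\Pi)\,\ev{E_\Pi(\dd o)\,B}\,.
\end{equation}
Then $Q_1$ is the law of $\rec$. By the Cauchy--Schwarz inequality, $Q_B$ is absolutely continuous with respect to $Q_1$, and we put $\ev B_\rec=\dd Q_B/\dd Q_1$. This is linear in $B$ and normalized. It is also positive, almost surely for each $B$, because $\ev{E_\Pi(\Delta)B^\dagger B}=\|E_\Pi(\Delta)B\Omega\|^2$ for every measurable set $\Delta$ of values. The total mass of $Q_B$ is $\ev B$, so
\begin{equation}
\ev B=\E\bigl[\ev B_\rec\bigr]\,.
\label{mixture}
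\end{equation}
Thus \emph{the state in the observer's region is exactly a statistical mixture over classical histories}.

The mixture has the correct correlations with the IR fields. Let $f_1,\dots,f_n$ be as in case (i) and supported in $s\le\sigma_*$, and put $w=\ev{O(z_1)\cdots O(z_n)B}$. By the definition of $Q_B$, the first term below equals the sampled sum in eq.~\eqref{formula}. Hence
\begin{equation}
\Bigl|\E\bigl[\Phi_\cl[f_1]\cdots\Phi_\cl[f_n]\ev B_\rec\bigr]-\ev{\Phi[f_1]\cdots\Phi[f_n]B}\Bigr|\lesssim\delta\,\sup|w|\,.
\label{mixed}
\end{equation}

We can now identify the classical part of the variance. Take $B=O(z_*)$ to be the smeared field $\phi$ at a point $z_*\in\mathcal D$. Eq.~\eqref{mixture} gives
\begin{equation}
\ev{B^2}-\ev B^2=\operatorname{Var}_\cl\ev B_\rec+\E\bigl[\ev{B^2}_\rec-\ev B_\rec^2\bigr]\,,
\end{equation}
where $\operatorname{Var}_\cl$ is the variance over histories. A variance is at most the mean squared deviation from any number. For $f$ as in eq.~\eqref{mixed}, the last term is therefore at most
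\begin{equation}
\E\ev{(B-\Phi_\cl[f])^2}_\rec=\ev{B^2}-2\,\E\bigl[\Phi_\cl[f]\ev B_\rec\bigr]+\E\bigl[\Phi_\cl[f]^2\bigr]\,.
\end{equation}
We apply the real part of eq.~\eqref{mixed} to the second term and eq.~\eqref{main} to the third. With $M_2$ the supremum of $|w_2|$ over $\operatorname{supp}f\cup\{z_*\}$, we find
\begin{equation}
0\le\bigl(\ev{B^2}-\ev B^2\bigr)-\operatorname{Var}_\cl\ev B_\rec\le\ev{(B-\Phi[f])^2}+C\delta M_2\,.
\label{variance}
\end{equation}
Choose $\Phi[f]=\phi^<(\sigma_*-1,\vec y)$ and $z_*$ at $(\sigma_*,\vec y)$, in which case $C$ also depends on the window. Then $B-\Phi[f]$ is the UV part of the field. This means that \emph{the variance of the field is classical statistical variance, except for at most its UV part and an error $O(\delta M_2)$}. For a free massless field at late times, for example, the total variance is about $(H/2\pi)^2Ht$, while the UV part is about $(H/2\pi)^2\ln(1/\epsilon)$.

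The same formula shows that the IR history is recorded in commuting operators, which is the strong form of decoherence discussed in \cite{GH}. Define $\Phi^\Pi[f]=\sum_{z\in\Pi_*}c_f(z)O(z)$. Then
\begin{equation}
\E\,\bigl\|\Phi[f_1]\cdots\Phi[f_n]\,\Omega-\Phi^\Pi[f_1]\cdots\Phi^\Pi[f_n]\,\Omega\bigr\|^2\lesssim\delta\,\sup|w_{2n}|\,,
\end{equation}
with the supremum taken over the union of the supports. To see this, expand the square into four terms. In each term, integrate over the unsampled arguments using eq.~\eqref{L1}, and apply eq.~\eqref{formula} to the sampled ones. Each term equals $\|\Phi[f_1]\cdots\Phi[f_n]\Omega\|^2$ up to the stated error, and these leading parts cancel.

\section{Conclusion and discussions}\label{sec4}

We have shown that the IR correlation functions of any theory satisfying (A1) and (A2) are those of a classical stochastic process, up to the error in eq.~\eqref{main}. The probability is non-negative by construction. Compared with \cite{TT2}, the locality of the influence functional and the flatness of the potential are no longer needed. The momentum is treated on the same footing as the field at all times, the field content is arbitrary, and the error is bounded. Along finitely many worldlines the factor $\delta$ does not grow with time. Eqs.~\eqref{mixture}--\eqref{variance} also address the question left open in \cite{TT2}. A local observer's state is a mixture over classical histories, and the IR variance is the spread of this mixture. The observer's correlation functions can depend on the history, as they would on any classical background.

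Our result has the following limitations. Assumptions (A1) and (A2) express the existence of a causal quantum field theory. They hold for free fields, but no interacting model in four dimensions has been rigorously constructed. The sampling formula \eqref{formula} does not depend on them. The fields are smeared locally and averaged over about one e-fold, and the error is measured against the largest local correlation function. We control correlation functions of each fixed order, which does not determine the far tails of distributions. We neither compute the noise nor claim that the process is Markovian; for these one needs the methods of \cite{GS,BS,Mir,CG,CGPR,BHS,CC,Li}.

We do not know whether the logarithm in case (i) can be removed, or whether a single process can cover the whole of space with an error independent of $T$. Finally, our argument relies on a fixed causal structure, and its extension to dynamical gravity remains open.

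\appendix

\section{Sharp cutoff in momentum space}\label{sharp}

For $W(u)=\Theta(1-u)$ the kernel of eq.~\eqref{IRfield} in position space is not integrable. In this appendix we show that the time average removes this problem, provided that $\partial_s^jO_A$ with $j\le5$ are included among the local operators.

Put $\tau=s-\ln(k/\epsilon)$, so that the window is $\Theta(\tau)$. Let $\chi$ be a smooth function equal to $1$ for $\tau\le1/2$ and to $0$ for $\tau\ge1$, and define
\begin{equation}
\beta_1(\tau)=\chi(\tau)\,\Theta(\tau)\,\frac{\tau^5}{5!}\,,\qquad\beta_0(\tau)=\Theta(\tau)-\frac{\dd^5\beta_1}{\dd\tau^5}\,.
\end{equation}
The function $\beta_1$ is of class $C^4$ and is supported in $[0,1]$. The function $\beta_0$ is smooth, vanishes for $\tau\le1/2$ and equals $1$ for $\tau\ge1$. Integrating by parts five times gives, mode by mode,
\begin{equation}
\int\dd s\,g\,\Theta(\tau)\,O_A(s,\vec k)=\int\dd s\,\Bigl[\beta_0(\tau)\,g\,O_A(s,\vec k)-\beta_1(\tau)\,\partial_s^5\bigl(g\,O_A(s,\vec k)\bigr)\Bigr]\,.
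\end{equation}

As functions of $\vec k/(\epsilon e^s)$, both $\beta_0$ and $\beta_1$ have compact support, are constant near the origin and are of class $C^4$. Applying $(1-\nabla^2)^2$ to them gives integrable functions, so their Fourier transforms are bounded by a constant times $(1+u)^{-4}$. The right-hand side therefore defines an $\epsilon$-independent multiple of $\Phi[f]$, with $f$ satisfying eq.~\eqref{envelope}. Derivatives with respect to $\sigma$ act only on $g$, so the same holds for them.

\section{Consistency check}\label{check}

Classical variables commute, so eq.~\eqref{main} requires the expectation values of commutators of IR observables to be $O(\delta M)$. In this appendix we check this for a free field, and show at the same time that the power $\epsilon^3$ is optimal.

Consider a free scalar field of mass $m_\phi>0$ in the Bunch--Davies state, with $H=1$. By de Sitter invariance and the Cauchy--Schwarz inequality, $w_2$ is bounded by a constant. The commutator of the smeared $\phi$ and $v$ is a c-number $i\gamma(s,s',\vec x-\vec x')$, which vanishes for separated points. Before smearing, the canonical commutation relation gives
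\begin{equation}
\int\dd^3x\,\bigl[\phi(s,\vec x),v(s',\vec 0)\bigr]=ie^{-3s'}U(s,s')\,,
\end{equation}
up to a positive constant from the rescaling of $\vec x$. Here $U$ solves $\partial_s^2U+3\partial_sU+m_\phi^2U=0$, with $U=1$ and $\partial_sU=0$ at $s=s'$. In particular $U>0$ for small $|s-s'|$. If the smearing functions are non-negative and sufficiently narrow in time, it follows that $\int\gamma\,\dd^3x>0$ for small $|s-s'|$.

Let $f$ and $f'$ both equal $\epsilon^3g(s-\sigma)\,\omega(\epsilon e^\sigma\vec x)$, with the labels $\phi$ and $v$ respectively. Take $g\ge0$ narrow and $\omega$ real, smooth and compactly supported, normalized so that eq.~\eqref{envelope} holds. Since $\gamma$ has compact spatial support, dominated convergence gives
\begin{equation}
\lim_{\epsilon\to0}\frac{\bigl[\Phi[f],\Phi[f']\bigr]}{i\epsilon^3}=e^{-3\sigma}\int\omega^2\,\dd^3u\iint\dd s\,\dd s'\,e^{3(s+s')}g(s-\sigma)\,g(s'-\sigma)\int\gamma\,\dd^3x=:\gamma_0>0\,.
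\end{equation}
The commutator is of order $\epsilon^3$, in agreement with eq.~\eqref{main}.

Any classical process assigns the same value to the two orderings of $\Phi[f]$ and $\Phi[f']$. For at least one of them its error is therefore no less than $(\gamma_0/2+o(1))\,\epsilon^3$. Hence, for a statement that covers all orderings, case (i) with fixed $L$ is optimal up to the factor $\ln(1/\epsilon)$.

\end{document}
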